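\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\sm}{\setminus}
\newcommand{\up}{\mathit{up}}
\newcommand{\rt}{\mathit{right}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\sweep}{\textsc{Sweep}}

\title{Discovering Bands in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In ordered band discovery we split the adjacency matrix of a graph into $K$
bands of decreasing density, maximizing the likelihood of a log-linear model.
Tatti solved this problem in polynomial time with isotonic regression. For a
graph with $N$ vertices the regression takes $O(N^4)$ time and needs the full
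matrix, so large sparse graphs were left to a heuristic.

We solve the problem exactly and deterministically in $O((N+m)\log N)$ time and
linear space, where $m$ is the number of edges. This holds for every $K$ and for
arbitrary positive real weights. A lower bound for algebraic computation trees
shows that the running time is optimal. Along the way we compute weighted least
squares isotonic regression on a two-dimensional grid of $T$ entries in
$O(T\log T)$ time, improving the $O(T^2)$ bound of Spouge, Wan, and Wilbur.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider the largest graph in the experiments of \citet{tatti14}. It has
$250\,000$ ordered vertices and $279\,223$ edges, which tend to lie near the
diagonal of the adjacency matrix. We would like to describe this structure by $K$
nested bands, each as homogeneous as possible and the inner ones denser than the
outer ones. Tatti's main result is that the best bands can be found in polynomial
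time: one computes a chain of candidate boundaries, called \emph{borders}, and
chooses among them by dynamic programming. However, the borders come from an
isotonic regression over all vertex pairs. This graph has about $3\cdot10^{10}$
pairs, too many to store, and its bands had to be found by a heuristic.

Our goal is to determine how fast the exact problem can be solved. For weighted
graphs with $N$ vertices and $m\ge N$ edges the answer is $\Theta(m\log N)$.
Table~\ref{tab:bounds} compares our bound with the original one and with the best
combinations of other results that we know.

\begin{table}[ht]
\centering\small
\caption{Exact discovery of $K$ bands in an ordered graph with $N$ vertices,
$m$ edges, and $L$ borders.}
\label{tab:bounds}
\begin{tabular}{llll}
\toprule
Method & Weights & Time & Space\\
\midrule
\citet{tatti14} & real & $O(N^4+KL^2)$ & $O(N^2+KL)$\\
\citet{spouge03}, \citet{chi26} & real & $O(N^4)$ & $O(N^2)$\\
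\citet{stout13}, \citet{chi26} & integers in $[0,W]$ & $O(N^2\log(NW))$ & $O(N^2)$\\
Theorem~\ref{thm:dense} & real & $O(N^2\log N)$ & $O(N^2)$\\
Theorem~\ref{thm:sparse} & positive real & $O((N+m)\log N)$ & $O(N+m)$\\
\bottomrule
\end{tabular}
\end{table}

We divide the work into two parts. First, suppose that the matrix has been cut
into $t$ rectangles, none of which is crossed by a border. We show that one pass
over the rectangles, passing piecewise linear functions upwards and to the right,
finds all borders in $O(t\log t)$ time. For dense data the rectangles are single
entries. Second, we show that for sparse data $O(N+m)$ such rectangles can be
found by locating the borders only approximately. The approximation needs
$O(\log N)$ bits, however close the true densities are.

Section~\ref{sec:prel} states the problem and the results, and
Section~\ref{sec:borders} recalls borders. We treat the two parts in
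Sections~\ref{sec:discovery} and~\ref{sec:sparse}, and prove the lower bound in
Section~\ref{sec:lower}. Related work is discussed in Section~\ref{sec:related}
and open questions in Section~\ref{sec:conclusion}. The more technical proofs are
in the appendix.

\section{Preliminaries and Problem Statement}\label{sec:prel}

\subsection{Bands as a 2D-segmentation}

A dataset $D$ is a real matrix with $N$ rows and $M$ columns. We write $A$ for
its set of entries, $T=NM\ge2$, and $n=N+M$. Row 1 is at the top. An entry
$(i,j)$ \emph{dominates} $(i',j')$ if $i\ge i'$ and $j\ge j'$. A \emph{corner} is
a set of entries that contains everything dominated by its members. The number of
entries of a corner $U$ in row $i$ is $U[i]$. The corner \emph{generated} by a
set is the smallest corner containing it.

For a function $g$ and a set $C$ of entries let $g(C)=\sum_{c\in C}g(c)$. The
\emph{density} of $C$ is $a(C)=D(C)/|C|$. A log-linear model with normalization
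term $Z(r)$ gives $C$ the score
\[
  s(C)=\sup_r\big(rD(C)+Z(r)|C|\big)=|C|\,\varphi(a(C)),
  \qquad \varphi(x)=\sup_r\big(rx+Z(r)\big),
\]
and $s(\emptyset)=0$. We assume that the convex function $\varphi$ is finite at
the data values. The Bernoulli, Poisson, and Gaussian models are examples. In the
last one, maximizing the score means minimizing the squared error.

Given a corner $B$, a \emph{$K$-segmentation} is a chain of corners
$B=U_0\subseteq\dots\subseteq U_K=A$. Its \emph{segments} are the sets
$U_i\sm U_{i-1}$, and its score is the sum of their scores. It is
\emph{monotonic} if the densities of its non-empty segments are
non-increasing.\footnote{This is the condition in the band problems and in the
proofs of \citet{tatti14}. As there, a $K$-segmentation may have empty segments.}

\begin{problem}[2D-segmentation, \citealp{tatti14}]\label{prob:seg}
Given $D$, $B$, $K$, and a log-linear model, find a monotonic $K$-segmentation of
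maximum score.
\end{problem}

For a graph with vertices $1,\dots,N$, let the entry $(i,j)$ hold the weight of
the pair $(N+1-i,\,j)$, and let $B=\{(i,j)\mid i+j\le N+1\}$. Then $A\sm B$ is
the upper triangle of the adjacency matrix, and the segments are the bands.

\subsection{Results}

Our algorithms are deterministic. They apply only $+,-,\times,/$ and comparisons
to real numbers, and the usual word operations to integers of $O(\log n)$ bits.
Each of these has unit cost, as does an evaluation of $\varphi$.

\begin{theorem}\label{thm:dense}
Problem~\ref{prob:seg} can be solved in $O(T\log T)$ time and $O(T)$ space. The
same bounds hold for least squares isotonic regression on an $N\times M$ grid
with arbitrary real values and arbitrary positive weights.
\end{theorem}

\begin{theorem}\label{thm:sparse}
Suppose that $D$ is non-negative and is given as a list of its $m$ positive
entries outside $B$. Then Problem~\ref{prob:seg} can be solved in
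$O((n+m)\log n)$ time and $O(n+m)$ space.
\end{theorem}

In Theorem~\ref{thm:sparse} each segment is returned as a list of rectangles.

\begin{theorem}\label{thm:lower}
For large enough dimensions, an algebraic computation tree that solves
Problem~\ref{prob:seg} for the Gaussian model has depth
\begin{enumerate}
\item[(i)] $\Omega(T\log\min(N,M))$ on $N\times M$ datasets, for every $K$ with
$2\le K\le T/2$;
\item[(ii)] $\Omega(m\log N)$ on graphs with $N$ vertices and $m$ edges of
positive weight, for $K=3$ and $N\le m\le N^2/4$.
\end{enumerate}
\end{theorem}

For the Gaussian model our algorithms unfold into algebraic computation trees.
Hence Theorem~\ref{thm:dense} is optimal whenever $N$ and $M$ are polynomially
related, and Theorem~\ref{thm:sparse} is optimal for weighted graphs with
$m\ge N$.

\section{Borders}\label{sec:borders}

A \emph{strip} is a difference $S=V\sm U$ of two corners $U\subseteq V$. A
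function $g$ on $S$ is \emph{decreasing} if $g(c)\le g(c')$ whenever $c$
dominates $c'$. The \emph{regression} of $D$ on $S$ is the decreasing function
$f$ that minimizes $\sum_{c\in S}(f(c)-D(c))^2$. We use two classical facts
\citep[Chapter~1]{robertson88}.
\begin{enumerate}
\item[(R1)] A decreasing function $f$ is the regression if and only if $D$ and
$f$ have equal sums on every level set of $f$, and $D(X\sm U)\le f(X\sm U)$ for
every corner $X$ with $U\subseteq X\subseteq V$.
\item[(R2)] If $D\le D'$ on $S$, then their regressions satisfy $f\le f'$.
\end{enumerate}
Write $x^+=\max(x,0)$ and $x^-=\min(x,0)$, and define the corners
\[
  W_\lambda=U\cup\{c\in S\mid f(c)>\lambda\}.
\]
By (R1), every corner $X$ between $U$ and $V$ satisfies
\begin{equation}\label{eq:cut}
  D(X\sm U)-\lambda|X\sm U|\ \le\sum_{c\in X\sm U}(f(c)-\lambda)
  \ \le\ \sum_{c\in S}(f(c)-\lambda)^+ ,
\end{equation}
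with equality throughout for $X=W_\lambda$. So $W_\lambda$ is the smallest
maximizer of the left side, and it is the only one unless $\lambda$ is a value of
$f$. It also follows from (R1) that the regression on $W_\alpha\sm W_\beta$, for
$\alpha\le\beta$, is the restriction of $f$.

The corners $W_\lambda$ of the strip $A\sm B$ are Tatti's \emph{borders}. Once
they are known, the rest of the problem is solved by combining earlier results.

\begin{proposition}\label{prop:final}
Given the sizes and sums of the $L$ level sets of the regression on $A\sm B$, we
can find an optimal monotonic $K$-segmentation, consisting of borders, in
$O(L\log(L+1))$ time and $O(L)$ space.
\end{proposition}

We give the proof in Appendix~\ref{app:final}. It remains to compute $f$.

\section{Discovering borders}\label{sec:discovery}

In this section $f$ is the regression on all of $A$. This loses nothing: if we
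set $D$ on $B$ to its largest value outside $B$, then $f$ restricted to $A\sm B$
is the regression on $A\sm B$.

A \emph{tiling} is a partition of $A$ into rectangles, called \emph{tiles}. It is
\emph{compatible} if $f$ is constant on every tile. The tiling by single entries
is always compatible.

\subsection{A recurrence on tiles}

Let $(i,j)$ be the top right entry of a tile $R$. Define $\up(R)$ to be the tile
containing $(i-1,j)$ and $\rt(R)$ the tile containing $(i,j+1)$, when these
entries exist. The next lemma, proved in Appendix~\ref{app:order}, shows that
these pointers form no cycles.

\begin{lemma}\label{lem:order}
The tiles can be listed so that every entry directly above or directly to the
right of a tile belongs to an earlier tile.
\end{lemma}

We can therefore define a function of $\lambda$ for each tile by
\begin{equation}\label{eq:forward}
  x_R(\lambda)=D(R)-\lambda|R|
  +\sum_{Q:\ \up(Q)=R}x_Q(\lambda)^+
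  +\sum_{Q:\ \rt(Q)=R}x_Q(\lambda)^- .
\end{equation}
In words, a tile sends its surplus up and its deficit to the right. By induction
$x_R$ is continuous and piecewise linear, with slopes at most $-|R|$. Hence it has
a unique root $\theta_R$. Going through the tiles in the opposite direction, we
define
\begin{equation}\label{eq:backward}
  g(R)=\max\big\{g(\rt(R)),\ \min\{\theta_R,\ g(\up(R))\}\big\},
\end{equation}
where $g$ is $+\infty$ at a missing $\up(R)$ and $-\infty$ at a missing $\rt(R)$.

\begin{proposition}\label{prop:clamp}
If the tiling is compatible, then $f(c)=g(R)$ for every tile $R$ and every
$c\in R$.
\end{proposition}

\begin{proof}
View $g$ as a function on entries. We first show that it is decreasing. Add the
tiles in the order of Lemma~\ref{lem:order}, and assume that all adjacent pairs
of entries added so far are correctly ordered. Let $R$ be the next tile, with top
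right entry $(i,j)$. If $\up(R)$ and $\rt(R)$ both exist, then $(i-1,j+1)$ has
already been added, so $g(\rt(R))\le g(i-1,j+1)\le g(\up(R))$. In all cases
\eqref{eq:backward} gives
\[
  g(\rt(R))\le g(R)\le g(\up(R)).
\]
The entries directly above $R$ have values at least $g(\up(R))$, and those
directly to its right have values at most $g(\rt(R))$. No other neighbor of $R$
has been added, so the induction continues.

Fix $\lambda$. Let $X$ be a corner that is a union of tiles, and let $\chi$ be
its indicator. Set $\chi=1$ at a missing $\up(Q)$ and $\chi=0$ at a missing
$\rt(Q)$. Summing \eqref{eq:forward} over the tiles of $X$ gives
\[
  D(X)-\lambda|X|=\sum_{Q\text{ meets row }1}x_Q^+
  +\sum_Q\big(\chi(Q)-\chi(\up(Q))\big)x_Q^+
  +\sum_Q\big(\chi(Q)-\chi(\rt(Q))\big)x_Q^- .
\]
The first sum does not depend on $X$. Since
$\chi(\rt(Q))\le\chi(Q)\le\chi(\up(Q))$, no term of the other two sums is
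positive.

We claim that all these terms vanish for $X=\{g>\lambda\}$. If $x_Q(\lambda)>0$,
then $\lambda<\theta_Q$, so by \eqref{eq:backward} $g(\up(Q))>\lambda$ implies
$g(Q)>\lambda$. If $x_Q(\lambda)<0$, then $\lambda>\theta_Q$, so $g(Q)>\lambda$
implies $g(\rt(Q))>\lambda$. This proves the claim.

Thus $\{g>\lambda\}$ maximizes $D(X)-\lambda|X|$ among the corners made of tiles.
By compatibility $W_\lambda$ is such a corner. So $\{g>\lambda\}=W_\lambda$
whenever $\lambda$ is not a value of $f$, and therefore $g=f$.
\end{proof}

\subsection{Evaluating the recurrence}

A single $x_R$ may have linearly many pieces, and the breakpoints of the functions
added in \eqref{eq:forward} may interleave. Nevertheless a tile costs only
logarithmic amortized time. We use the tree merging idea of \citet{karczmarz16}.
Since the breakpoints are real numbers that are not known in advance, we replace
the fixed trie used there by a weight-balanced B-tree \citep{arge03}.

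\begin{proposition}\label{prop:tiles}
Given a compatible tiling with $t\ge2$ tiles and the sums $D(R)$, we can compute
$f$ on all tiles in $O(t\log t)$ time and $O(t)$ space.
\end{proposition}

\begin{proof}
We find the pointers $\up$ and $\rt$ by sorting the sides of the tiles, and then
sort the tiles topologically. It remains to compute the roots $\theta_R$.

\emph{Functions.} We write each function as
$\ell(\lambda)+\sum_b c_b(\lambda-b)^+$, where $\ell$ is affine and $b$ ranges
over some of the roots found so far. We call these roots \emph{keys}. Equal roots
of different tiles are different keys, ordered by time of creation.

We need $O(t)$ \emph{additions} of two functions and $t$ \emph{cuts}. A cut
takes $x=x_R$ and produces its root $\theta$ and the functions $x^+$ and $x^-$.
Let $c$ be the slope of $x$ just to the right of $\theta$. Then $x^+$ consists of
$\ell$, the terms with $b\le\theta$, and the new term $-c(\lambda-\theta)^+$. The
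function $x^-$ consists of the terms with $b>\theta$ and the new term
$c(\lambda-\theta)^+$. Every function is used at most once, so both operations
may destroy their input. Consequently \emph{each key occurs in at most two
functions at any time}.

\emph{The skeleton.} All keys are kept, in order, in the leaves of one search
tree, the \emph{skeleton}. Its leaves have equal depth, and each node knows the
smallest key below it. A node of height $k$ may have at most $2\cdot4^k$ leaves.
After an insertion we go upwards and split each violating node in two, dividing
its children so that the leaf counts are as equal as possible. A new root is added
when necessary. A child has at most $4^k/2$ leaves, so both halves have at least
$\frac34 4^k$. It follows that degrees are bounded, that the height is
$O(\log t)$, and that $O(t/4^k)$ splits ever occur at height $k$.

A function owns a \emph{copy} of every skeleton node that has one of the
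function's keys below it. These copies form a tree. Each copy stores the sum of
the affine functions $c_b(\lambda-b)$ over the keys below it. The part $\ell$ is
stored separately. Each skeleton node keeps a list of its copies. Our potential
is the total number of copies.

\emph{Addition.} Merge the two trees from the root. If only one function has a
copy of a child, keep that subtree as it is; if both do, recurse. Each call takes
constant time and turns two copies into one, so the potential pays for it.

\emph{Cut.} Descend the skeleton while maintaining the sum of $\ell$ and the
terms to the left of the current node. Using the stored sums, evaluate $x$ at the
smallest key of each child, and enter the last child where $x\ge0$. If the root
has no such child, then $\theta$ precedes all keys. This finds the affine piece
of $x$ just to the right of $\theta$, and hence $\theta$ and $c$. Insert $\theta$
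into the skeleton, separate the copies along the path to it into left and right
parts, and add the two new terms. Apart from splits of skeleton nodes, this takes
$O(\log t)$ time and creates $O(\log t)$ copies.

\emph{Splits.} A skeleton node of height $k$ has $O(4^k)$ copies, because each
key occurs in at most two functions. When the node is split, we divide each copy
accordingly in constant time. The time spent and the copies created total $O(t)$
per height. Altogether the running time is $O(t\log t)$.

\emph{Space.} We do not store copies that have just one child. A pointer to such
a copy leads instead to its first stored descendant, which has the same sum. Each
stored copy records one key below it and its nearest stored ancestor. As we
descend the skeleton, that key lets us regenerate each omitted copy in constant
time. A split changes only the stored copies of the split node and their parents.
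Now a function with $k$ terms occupies $O(k+1)$ space, and there are at most $2t$
terms in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Apply Proposition~\ref{prop:tiles} to the tiling by single entries. Then sort the
values of $f$ on $A\sm B$ and apply Proposition~\ref{prop:final}. For weighted
regression, read $|X|$ as the total weight of $X$ and $D(X)$ as the weighted sum.
Fact (R1) and the proofs of this section hold without change.
\end{proof}

\section{Discovering borders in sparse data}\label{sec:sparse}

Now let $D\ge0$, and call its $m\ge1$ positive entries outside $B$
\emph{points}. Our aim is a compatible tiling with $O(n+m)$ tiles. We order the
points \emph{from left to right}, meaning by column and then by row. A point then
comes after all the other points that it dominates.

\subsection{Finding one border}

Let $S=V\sm U$ be a strip and let $\lambda>0$. The procedure $\sweep(S,\lambda)$
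computes $W_\lambda$ from the points of $S$. Think of the entry $(i,j)$ as the
interval $[j-1,j]$ of row $i$.
\begin{enumerate}
\item Give every point $p$ the \emph{budget} $D(p)/\lambda$.
\item Visit the rows $i=N,\dots,1$. A point $(i',j)$ is \emph{live} in row $i$ if
$i'\ge i$, $j>U[i]$, and its budget is positive when the row begins. Place a
\emph{cursor} at $U[i]$ and let the live points take turns from left to right. A
point in column $j$ moves the cursor towards $j$ as far as its budget allows, and
\emph{pays} for the interval covered with its length.
\item Let $e(p)$ be the row in which the budget of $p$ runs out, with $e(p)=0$ if
it never does. Set $z=0$ and scan the points from right to left. If $e(p)\le z$,
\emph{select} $p$ and replace $z$ by the maximum of $z$ and the row of $p$.
\item Return the corner generated by $U$ and the selected points.
\end{enumerate}
Note that a point pays only for entries that it dominates.

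\begin{lemma}\label{lem:sweep}
$\sweep(S,\lambda)$ returns $W_\lambda$. Every entry of $W_\lambda\sm U$ is paid
for in full by selected points. Every unselected point lies outside $W_\lambda$
and spends its whole budget.
\end{lemma}

\begin{proof}
Let $W$ be the returned corner, and consider a row $i$ with $W[i]>U[i]$. Let $p$
be the first selected point whose row is at least $i$. Its column is $W[i]$. When
$p$ was selected we had $e(p)\le z<i$, so $p$ still has budget after row $i$, and
the cursor reaches $W[i]$ in its turn. A point $q$ that pays before $p$ in this
row has $e(q)\le i$ and is scanned when $z\ge i$. So $q$ is selected, and
$W\sm U$ is paid for in full by selected points.

A point dominated by another selected point is scanned when $z$ is at least its
row, so it is selected too. Points with $e(p)=0$ are also selected. This proves
the claim about unselected points, with $W$ in place of $W_\lambda$.

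Let $\rho$ be the total unspent budget, and let $X$ be a corner between $U$ and
$V$. Points of $X$ pay only for entries of $X\sm U$, so
\[
  D(X\sm U)/\lambda-|X\sm U|\le\rho .
\]
Equality holds exactly when $X$ contains all points with unspent budget and
$X\sm U$ is paid for in full by points of $X$. So $W$ is a maximizer.

Let $X$ be any maximizer. We show along the scan that $X$ contains each selected
point $p$. This is clear if $e(p)=0$. Otherwise $p$ pays a positive amount for an
entry in row $e(p)\le z$. That entry is dominated by a previously selected point
in row $z$, so it lies in $X$, and therefore so does $p$. Thus $W$ is the
smallest maximizer.
\end{proof}

The second lemma relates different sweeps. We need it for the running time.

\begin{lemma}\label{lem:monotone}
\emph{(i)} If $\lambda\le\lambda'$, then the cursor and the budgets are at every
moment at least as large in $\sweep(S,\lambda)$ as in $\sweep(S,\lambda')$.

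\emph{(ii)} Let $0<\alpha\le\lambda\le\beta$. The points live in row $i$ of
$\sweep(W_\alpha\sm W_\beta,\lambda)$ are exactly the points live in row $i$ of
$\sweep(S,\lambda)$ whose columns lie in $(W_\beta[i],W_\alpha[i]]$.
\end{lemma}

\begin{proof}
(i) A turn in column $j$ maps the cursor $h$ and the budget $b$ to $\min(j,h+b)$
and $(h+b-j)^+$. Both are non-decreasing in $h$ and $b$, and a turn with $b=0$
changes nothing.

(ii) By Lemma~\ref{lem:sweep}, in $\sweep(S,\beta)$ the cursor of row $i$ stands
at $W_\beta[i]$ once the points with columns at most $W_\beta[i]$ have had their
turns. By (i) the same is true in $\sweep(S,\lambda)$. The points that come later
in this row are not in $W_\beta$.

Next let $q$ be a point outside $W_\alpha$. In $\sweep(S,\alpha)$ it pays in row
$e(q)$ for an entry outside $W_\alpha$. So its column exceeds $W_\alpha[i]$ for
all $i\ge e(q)$. By (i), it is live in $\sweep(S,\lambda)$ only in such rows.

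Hence in each row of $\sweep(S,\lambda)$, the live points with columns in
$(W_\beta[i],W_\alpha[i]]$ belong to $W_\alpha\sm W_\beta$, and they take
consecutive turns starting from the cursor $W_\beta[i]$. By induction on the rows
they have the same budgets in both sweeps.
\end{proof}

\subsection{Finding a compatible tiling}\label{sec:steps}

Let $f$ be the regression on $A\sm B$. Let $\mu(c)$ be the largest value of $D$
at an entry dominating $c$. The function $\mu$ is decreasing and at least $D$, so
$f\le\mu$ by (R2). Also $f(p)\ge D(p)/T$, because $f(p)$ is the density of a set
containing $p$. Therefore
\begin{equation}\label{eq:mu}
  \mu(c)/T\le f(c)\le\mu(c).
\end{equation}
In a \emph{round} we sweep a family of disjoint strips, each at its own
threshold, and split each strip at the corner returned. The tiling is built in
four steps.

\paragraph{Step 1: separate the scales.}
Let $\Lambda_0$ be the largest value of a point. Let $\Lambda_{j+1}$ be the
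largest value of a point that is at most $\Lambda_j/T$; if there is none, set
$\Lambda_{j+1}=0$ and stop. Let $X_j$ be generated by $B$ and the points with
values above $\Lambda_j$. By \eqref{eq:mu},
\[
  X_{j-1}\subseteq W_{\Lambda_j}\subseteq X_j\qquad(j\ge1).
\]
Moreover $W_{\Lambda_0}=B$, and $W_0$ is the last $X_j$. So a single round, on
the strips $X_j\sm X_{j-1}$ with thresholds $\Lambda_j>0$, gives all the corners
$W_{\Lambda_j}$.

We call the strips $W_{\Lambda_{j+1}}\sm W_{\Lambda_j}$ \emph{layers}. On such a
layer $\mu>\Lambda_{j+1}$, which means $\mu>\Lambda_j/T$. Hence
$\Lambda_j/T^2<f\le\Lambda_j$ and $D\le T\Lambda_j$ there. Outside $W_0$ we have
$f=0$.

\paragraph{Step 2: round the data.}
In this and the next two steps we work in each layer separately, after
multiplying its data by $2T^3/\Lambda_j$. Thus $2T<f\le2T^3$. Let
$\tilde D=\lceil D\rceil$. These are integers of size at most $2T^4$, and binary
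search finds each of them with $O(\log n)$ comparisons. By (R2), the regression
$\tilde f$ of $\tilde D$ on the layer satisfies $f\le\tilde f\le f+1$.

\paragraph{Step 3: bisect.}
We maintain strips, each with a \emph{range} $(\alpha,\beta]$, such that the
strip is the part of its layer where $\tilde f\in(\alpha,\beta]$. We start with
the layers and the range $(2T,\,2T+2^r]$, where $r=\lceil\log_2(2T^3)\rceil$. In
each of $r$ rounds we sweep every non-empty strip at $(\alpha+\beta)/2$, using
$\tilde D$. Afterwards every range has the form $(\alpha,\alpha+1]$.

\paragraph{Step 4: read off the tiles.}
Sweep every strip at its $\alpha$, again using $\tilde D$. Since
$\tilde f>\alpha$ on the strip, Lemma~\ref{lem:sweep} shows that all its entries
are paid for in full. These payments give exact information about $f$.

\begin{lemma}\label{lem:payer}
If an entry $c$ is paid for entirely by one point $p$ in Step~4, then
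$f(c)=f(p)$.
\end{lemma}

\begin{proof}
Write $\alpha(y)$ for the lower end of the range of the strip containing $y$.
Then $\alpha(y)\ge2T$ and $f(y)\le\alpha(y)+1$. Paying for $y$ uses up
$\alpha(y)$ units of $\tilde D$.

Since $p$ dominates $c$, we have $f(c)\ge f(p)$. Suppose that $f(c)>f(p)$, and
let $Y$ consist of the entries $y$ of the layer with $f(y)\le f(p)$. Every entry
of $Y$ is paid for by points that dominate it, and these lie in $Y$. In addition,
$p\in Y$ pays for $c\notin Y$. As $Y$ is a union of level sets of $f$,
\[
  \alpha(c)+\sum_{y\in Y}\alpha(y)\le\tilde D(Y)\le D(Y)+|Y|
  =f(Y)+|Y|\le\sum_{y\in Y}\alpha(y)+2|Y| .
\]
This gives $\alpha(c)\le2|Y|<2T$, a contradiction.
\end{proof}

\subsection{Running time}

A round can be simulated without visiting the zero entries. We prove the
following in Appendix~\ref{app:round}.

\begin{proposition}\label{prop:round}
Steps 1, 2, and 4 take $O((n+m)\log n)$ time. Step~4 divides the layers into
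$O(n+m)$ rectangles, each of which is a single entry or is paid for entirely by
one point. Each round of Step~3 takes $O(n+m)$ time, plus the time to find the
place of each point among the live points of its strip when it becomes live. The
space used is $O(n+m)$.
\end{proposition}

Finding these places is a dynamic predecessor problem, and a search tree would
cost another logarithmic factor. We avoid this because, by
Lemma~\ref{lem:monotone}, the earlier rounds tell each point roughly how far it
has to look. The proof is in Appendix~\ref{app:locate}.

\begin{proposition}\label{prop:locate}
The places of all points in all rounds of Step~3 can be found in
$O((n+m)\log n)$ total time and $O(n+m)$ space.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Run Steps 1--4. Complete the rectangles to a tiling by adding the rows of $B$ and
the rows of $A\sm W_0$, at most $2N$ tiles. Return to the original unscaled data,
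and give $B$ the constant value $\Lambda_0$. By Lemma~\ref{lem:payer} the tiling
is compatible. A plane sweep locates the points in the tiles, and so gives the
sums $D(R)$, in $O((n+m)\log n)$ time. Now apply Propositions~\ref{prop:tiles}
and~\ref{prop:final}.
\end{proof}

\section{Lower bound}\label{sec:lower}

We use the theorem of \citet{benor83}: there are constants $c_1,c_2>0$ such that
an algebraic computation tree deciding membership in a subset of $\mathbb R^t$
with $\kappa$ connected components has depth at least $c_1\log\kappa-c_2t$. The
idea is to choose values for which all splits by value are equally good.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
List the entries $(i,j)$ of $A\sm B$ by \emph{antidiagonals}, that is, by
increasing $i+j$. In case (i) let $B=\emptyset$, and let $S$ consist of all but
the first $K-2$ entries. In case (ii) let $S$ consist of the first $m$ entries.
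Then $S$ is a strip. Put $t=|S|$ and
\[
  v_k=\sqrt{k(t-k)}-\sqrt{(k-1)(t-k+1)}\qquad(k=1,\dots,t).
\]
By strict concavity $v_1>\dots>v_t$, and their sum is $0$. Let $\rho$ be the
Euclidean norm of $v$.

Consider a decreasing function $y$ on $S$ with sum $0$ and norm $\rho$. These
conditions can be tested in $O(t)$ steps. Set $D=3\rho+y$ on $S$. In case (i)
give the first $K-2$ entries the values $6\rho,9\rho,\dots$, largest first. In
case (ii) give the remaining entries the value $0$.

In both cases $A\sm B$ consists of $S$ and $K-2$ classes on which $D$ is
constant. Values from different classes, counting $S$ as a class, differ by at
least $2\rho$. So a segment meeting two classes has squared error at least
$2\rho^2$, while the segmentation into classes has error $\rho^2$. Hence an
optimal segmentation keeps the classes apart and uses at most two segments on
$S$.

Let $\sigma_k\ge0$ be the sum of the $k$ largest values of $y$. The best way to
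divide $S$ in two separates the $k$ largest values from the rest, for some $k$.
This division is realized by a corner, because $y$ is decreasing. The optimal
error is therefore
\[
  \rho^2-\max_{0<k<t}\frac{t\,\sigma_k^2}{k(t-k)} .
\]
It is at least $\rho^2-t$ exactly when $\sigma_k\le v_1+\dots+v_k$ for all $k$,
that is, when $y$ is a convex combination of permutations of $v$. Since $y$ and
$v$ have equal norms, strict convexity shows that this happens exactly when $y$
is a permutation of $v$.

Thus a tree for Problem~\ref{prob:seg}, with $O(t)$ further steps, decides
membership in the finite set of decreasing arrangements of $v$ on $S$. Suppose
that the antidiagonals meet $S$ in $t_1,t_2,\dots$ entries. Filling them in order
with the values of $v$, arbitrarily within each, gives $\prod_d t_d!$ such
arrangements. So the depth is at least $c_1\sum_d\log(t_d!)-O(t)$.

In case (i), at least $T/4$ entries of $S$ lie on antidiagonals with
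$t_d\ge\min(N,M)/4$. In case (ii), at least $m/2$ entries lie on antidiagonals
with $t_d\ge N/2$. Both bounds follow.
\end{proof}

\section{Related Work}\label{sec:related}

The problem and the reduction to borders are due to \citet{tatti14}, whose
heuristic already exploits sparsity. For a linear order, restricting attention to
the level sets of the regression goes back to \citet{haiminen08}, and
\citet{hardwick14} accelerated the subsequent dynamic program. \citet{gronlund17}
discuss the Monge property of this program for Bregman divergences, and
\citet{chi26} recently solved the resulting path problem in $O(L\log L)$ time.
Proposition~\ref{prop:final} only assembles these ideas. Chi and Lian also note an
$\Omega(L\log L)$ bound for clustering $L$ unsorted numbers into $L/2$ groups. Our
lower bound applies already to two segments.

For least squares regression on a grid with unrestricted values, the best bound
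we know of is the $O(T^2)$ of \citet{spouge03}; see the overview by
\citet{stout21}. \citet{stout13} obtained $O(T\log T)$ for the $L_1$ error, and
exact least squares regression by bisection when the data are bounded integers.
Bisection on thresholds, which we use in Step~3, also appears in the work of
\citet{hochbaum03}. These grid algorithms visit every entry. For parametric cuts
in planar graphs, \citet{axiotis21} give a subquadratic strongly polynomial
algorithm based on parametric search.

A forward pass with piecewise linear functions, followed by a backward pass that
clamps values, is a known method on chains and trees
\citep{johnson13,kolmogorov16,rote19}. \citet{fernandes26} proposes a version for
the $L_1$ error that traverses a grid with one priority queue. Our recurrence
\eqref{eq:forward} instead sends the positive and negative parts of each function
in different directions, and it applies to any tiling.

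Merging interleaved sets in logarithmic amortized time was first achieved by
\citet{iacono10}, and we follow the simpler method of \citet{karczmarz16}.
Lemma~\ref{lem:payer} is in the spirit of contracting arcs with large flow in
strongly polynomial flow algorithms \citep{orlin93}. The buckets and the trie of
Appendix~\ref{app:locate} follow \citet{willard83}; what we add is the
amortization of the search over the rounds.

\section{Conclusion}\label{sec:conclusion}

We have shown that the best $K$ bands of an ordered weighted graph can be found
in $O((N+m)\log N)$ time, and that this is optimal for algebraic computation
trees. The same methods give least squares isotonic regression on a grid in
$O(T\log T)$ time. The results are theoretical, and we have not tested the
algorithms experimentally.

Some questions remain. The lower bound needs real weights, so it does not exclude
a linear-time algorithm for unweighted graphs. It concerns segmentation, and does
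not apply to computing only the values of the regression. For very thin matrices
there is a gap between $\log\min(N,M)$ and $\log T$. Finally, we have taken the
vertex order as given, and finding the best order is a separate problem.

\appendix

\section{Proof of Proposition~\ref{prop:final}}\label{app:final}

We first give a short proof of Tatti's result that borders suffice. Let
$\mathcal U$ be a monotonic $K$-segmentation with non-empty segments $C_i$, and
fix $\epsilon>0$. Since $\varphi$ is a supremum of affine functions, there is a
maximum $\psi\le\varphi$ of at most $K$ affine functions with
$\psi(a(C_i))\ge\varphi(a(C_i))-\epsilon$ for all $i$. Write
\[
  \psi(x)=\ell(x)+\sum_{j=1}^{K-1}c_j(x-\lambda_j)^+,
\]
where $\ell$ is affine, $c_j\ge0$, and $\lambda_1\ge\dots\ge\lambda_{K-1}$.

By monotonicity, $\sum_i|C_i|(a(C_i)-\lambda)^+$ equals
$D(X\sm B)-\lambda|X\sm B|$ for some corner $X$ of $\mathcal U$. By
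\eqref{eq:cut} this is at most $\sum_c(f(c)-\lambda)^+$. Since $D$ and $f$ have
the same total, we get $s(\mathcal U)-\epsilon T\le\sum_c\psi(f(c))$.

Now let $\mathcal V=(B,W_{\lambda_1},\dots,W_{\lambda_{K-1}},A)$, which is
monotonic. On each of its segments, $\psi$ is affine over the values of $f$, and
$f$ has the same mean as $D$. Hence $\sum_c\psi(f(c))\le s(\mathcal V)$. There are
finitely many segmentations, so we may let $\epsilon$ tend to $0$.

It remains to group the level sets, sorted by decreasing value, into intervals.
Every such grouping is monotonic. The score $s(C)$ is a supremum of linear
functions of the vector $u(C)=(|C|,D(C))$, so it is sublinear in $u(C)$. In
particular, subdividing a segment never lowers the score, and we may use exactly
$\min(K,L)$ intervals.

Let $P,Q,R$ be three consecutive non-empty intervals. The densities of $Q$ and of
$P\cup Q\cup R$ lie between the distinct densities of $P\cup Q$ and $Q\cup R$. So
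$u(Q)$ and $u(P\cup Q\cup R)$ are non-negative combinations of the independent
vectors $u(P\cup Q)$ and $u(Q\cup R)$. The two pairs have the same sum, so the
coefficients of each basis vector add up to $1$. Sublinearity gives
\[
  s(Q)+s(P\cup Q\cup R)\le s(P\cup Q)+s(Q\cup R).
\]
Let $w(i,j)$ be minus the score of the level sets $i+1,\dots,j$. It can be
evaluated in constant time from prefix sums, and we have shown that
$w(a,c)+w(b,d)\le w(a,d)+w(b,c)$ for $0\le a<b<c<d\le L$. For such weights,
\citet[Theorem~1.2]{chi26} find a minimum-weight path from $0$ to $L$ with any
prescribed number of edges, deterministically, in $O(L\log(L+1))$ time and $O(L)$
space. This completes the proof. \qed

\section{Proof of Lemma~\ref{lem:order}}\label{app:order}

This is a special case of a result of \citet{guibas80}; we include a proof. Let
$Y\neq\emptyset$ be the union of the tiles not yet listed. By induction, $Y$ is
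closed under moving down and left. Let $(i_1,j_1),\dots,(i_k,j_k)$ be the entries
of $Y$ whose upper and right neighbors are not in $Y$, indexed so that both
coordinates increase. They are the top right entries of distinct tiles
$R_1,\dots,R_k$.

Call a tile \emph{blocked} above, or on the right, if an entry of $Y$ lies
directly above it, or directly to its right. The tile $R_1$ is not blocked above,
and $R_k$ is not blocked on the right. If $R_l$ is blocked on the right, then it
contains $(i_{l+1},j_l)$. If $R_{l+1}$ is blocked above, then it contains the same
entry. These cannot both happen. So the first $R_l$ that is not blocked on the
right is not blocked above either, and we list it next. \qed

\section{Proof of Proposition~\ref{prop:round}}\label{app:round}

\paragraph{Storing the strips.}
At any time the strips come from one chain of corners, each generated by $B$ and
some points. A \emph{slab} of $V\sm U$ is a maximal run of rows in which $U[i]$
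and $V[i]$ are constant and $U[i]<V[i]$. We store a strip as its list of slabs,
with its points sorted both by row and from left to right.

There are at most $2m+N$ slabs in all. To see this, let $i$ be the bottom row of
a slab, and put $V[N+1]=0$. If $V[i]>V[i+1]$, then $(i,V[i])$ is a point of the
strip. Otherwise $U[i]>U[i+1]$, so $(i,U[i])$ is a point or the last entry of a
row of $B$, and the strip is the one containing $(i,U[i]+1)$. In either case the
named entry determines the slab.

Given some points of a strip, we can split the strip at the corner generated by
them and $U$. This takes time linear in its number of slabs and points: go
upwards, keeping the largest column of the given points seen so far. The strips
$X_j\sm X_{j-1}$ and the layers of Step~1 are built by repeatedly halving the set
of indices $j$, with $O(\log n)$ passes of such splits.

\paragraph{Simulating a round.}
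All strips advance together, row by row. Each keeps its live points in a linked
list. The \emph{gap} of a live point is the distance from its column to the
column of its predecessor, or to $U[i]$ if it is first. In a row where no budget
runs out, every live point pays exactly its gap. So we update a budget only when
an event affects it. We then compute the row where it would run out at the current
rate, and file the point under that row in an array of doubly linked lists.

In row $i$ we handle three kinds of events, each for all strips before the next.
\begin{enumerate}
\item If a slab has just ended or begins, drop the live points with columns at
most $U[i]$. They form a prefix of the list. If the strip has no entries in row
$i$, drop all of them.
\item Insert the points of row $i$, from left to right.
\item Call the budget of a live point minus its gap its \emph{balance}. The points
with non-positive balance are those filed under row $i$. While there is such a
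point, remove it, and add its balance and its gap to those of its successor, if it
has one.
\end{enumerate}
Done from left to right, the third item is exactly the cursor process. The order
is in fact irrelevant. In the sequence of prefix sums of the balances, starting
from $0$, each removal deletes a term that is no larger than the preceding one.
So we always end with the strict left-to-right maxima.

A round has $O(n+m)$ events, and each affects $O(1)$ points. An event takes
constant time, apart from computing run-out rows and finding the place of an
inserted point. The selection scan and the splits take $O(n+m)$ time. In Steps~1
and~4 we use binary search for the rows and a search tree for the places, at
$O(\log n)$ time per event. In Step~3 we multiply all budgets by the integer
threshold. They become integers of $O(\log n)$ bits, and a run-out row takes one
integer division. Step~2 takes $O(m\log n)$ time.

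\paragraph{The rectangles.}
In Step~4 we handle the third item from left to right and record the intervals
paid for. Between two consecutive events affecting it, a point pays for the same
whole entries in every row, and these form a rectangle. In a row with such an
event it pays for one interval. This gives $O(n+m)$ pieces. An interval can end
inside an entry only where a budget runs out, so at most $m$ entries are shared by
several points. We make each of these a rectangle of its own, and trim the
intervals to whole entries. \qed

\section{Proof of Proposition~\ref{prop:locate}}\label{app:locate}

We use the dynamic fusion trees of \citet{patrascu14}. For word length $w$, they
maintain a set of $k$ words in linear space under insertion, deletion, and
predecessor and successor search, deterministically, in $O(1+\log k/\log w)$ time
per operation. This is constant when $k=O(\log n)$.

\paragraph{Buckets and separators.}
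Give the points the \emph{ranks} $1,\dots,m$ from left to right, and add a dummy
rank $0$ in column $0$. Let $b=\lceil\log_2n\rceil$. We cut the live list of each
strip into \emph{buckets} of between $b$ and $4b$ consecutive points; a list with
only one bucket may be shorter. Each bucket is a fusion tree. Between consecutive
buckets we keep a \emph{separator}, the rank of the first point of the right
bucket at the time the boundary was made.

An overfull bucket is halved. An underfull bucket is merged with a neighbor, and
the result is halved if it has at least $3b$ points. Thus $O(m/b)$ rebuildings
occur in a round, each taking $O(b)$ time.

When points of row $i$ are inserted, the live points of a strip $V\sm U$ have
columns in $(U[i],V[i]]$. These intervals are disjoint for different strips. A
separator lies between two live points of its own strip, so its column is in the
same interval.

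All separators are stored in one complete binary trie on the ranks. A node of
height $k$ corresponds to a \emph{block} of $2^k$ ranks, and stores the $37$
smallest separators and the largest separator of its block. Adding or deleting a
separator takes $O(\log n)=O(b)$ time. So maintaining buckets and trie costs
$O(n+m)$ per round. To place a point, it is now enough to find the last separator
of its strip that precedes it, or to learn that there is none.

\paragraph{Levels.}
Fix a point $p$ in row $i$, and let $V\sm U$ be its current strip. Let $I_k$ be
the set of ranks smaller than that of $p$ in the block of height $k$ containing
$p$. Thus $I_0=\emptyset$, and these sets increase with $k$. Let $\bar k$ be the
largest $k$ for which all ranks in $I_k$ have columns greater than $U[i]$. Because
of the dummy, $\bar k$ is less than the height of the trie. Since $U$ only grows,
$\bar k$ never increases, and keeping it up to date costs $O(\log n)$ over all
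rounds.

Let $n_k(\lambda)$ be the number of points in $I_k$ that are live in row $i$ when
the whole layer of $p$ is swept at $\lambda$. By Lemma~\ref{lem:monotone}(i), it
is non-increasing in $\lambda$. Now let $\lambda$ be the current threshold of
$p$, and let $s_k$ be the number of separators in $I_k$ when $p$ is inserted. For
$k\le\bar k$, all live points and separators in $I_k$ belong to the strip of $p$.
By Lemma~\ref{lem:monotone}(ii), the number of these live points is
$n_k(\lambda)$. The bucket sizes then give
\begin{equation}\label{eq:counts}
  b(s_k-1)\le n_k(\lambda)\le4b(s_k+1)\qquad(k\le\bar k).
\end{equation}
The trie tells in constant time whether $s_k\le8$.

The point $p$ carries two levels $\lo\le\hi\le\bar k$ from round to round. We
maintain that for every $\lambda'$ in $[\alpha,\beta]$, where $(\alpha,\beta]$ is
the current range of $p$,
\begin{equation}\label{eq:inv}
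  n_{\lo}(\lambda')\le36b,\qquad\text{and}\qquad
  \hi=\bar k\ \text{ or }\ n_{\hi+1}(\lambda')\ge8b .
\end{equation}
Initially $\lo=0$ and $\hi=\bar k$. When $\bar k$ decreases, we lower $\lo$ and
$\hi$ to $\bar k$ if they exceed it. This preserves \eqref{eq:inv} and does not
increase $\hi-\lo$.

\paragraph{The search.}
Find the largest $k\in[\lo,\hi]$ such that $k=\lo$ or $s_k\le8$. Since $s_k$ is
non-decreasing in $k$, testing levels alternately from both ends takes
$O(1+\min(k-\lo,\hi-k))$ time. By \eqref{eq:counts} and \eqref{eq:inv} we have
$s_k\le37$, and either $k=\bar k$ or $s_{k+1}\ge1$.

If $s_k\ge1$, the separator we want is among the $37$ smallest in the block of
height $k$. Suppose that $s_k=0$. Then that separator, if it exists, lies in
$I_{k+1}\sm I_k$. Indeed, either this set contains a separator of the strip, or
$k=\bar k$ and it contains a rank with column at most $U[i]$. The set is a block,
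so we can read off its largest separator. If there is one and it belongs to the
strip of $p$, it is the one we want. Otherwise $p$ goes to the first bucket.

\paragraph{Amortization.}
After the round, the range of $p$ is $(\lambda,\beta]$ or $(\alpha,\lambda]$.

In the first case we set $\lo=k$. If this changes $\lo$, then $s_k\le8$, so
$n_k(\lambda)\le36b$ by \eqref{eq:counts}. The same bound holds for all larger
thresholds.

In the second case we set $\hi=k$. If this changes $\hi$, then $s_{k+1}\ge9$, so
$n_{k+1}(\lambda)\ge8b$ by \eqref{eq:counts}. The same bound holds for all
smaller thresholds.

So \eqref{eq:inv} is preserved, and in both cases $\hi-\lo$ drops by at least
$\min(k-\lo,\hi-k)$. This difference starts at $O(\log n)$, and there are
$O(\log n)$ rounds. Hence all searches for $p$ together take $O(\log n)$ time.
\qed

\end{document}
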